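# The Optimal Modulus in the Kang–Park Partition Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q_d^{(a)}(n)$ count the partitions of $n$ into parts that are at least $a$ and differ by at least $d$. Kang and Park conjectured that $q_d^{(2)}(n)$ is at least the number of partitions of $n$ into parts $\equiv\pm2\pmod{d+3}$, each equal to $2$ or at least $d+5$. Duncan, Khunger, Swisher and Tamura proved this for $d\ge62$. For every $d\ge 1$ we determine all moduli $m\ge5$ that can replace $d+3$. The inequality holds for all $n$ if and only if $m\ge M_d$, where $M_d\sim 2\pi^2d/(3\log^2d)$ is explicit. For $d\ge62$ we obtain the same threshold for every $a$ and for general pairs of residue classes.

## 1. Introduction

Write $p(n\mid\text{condition})$ for the number of partitions of $n$ that satisfy a condition, and let
$$q_d^{(a)}(n):=p(n\mid \text{parts}\ge a\text{ and parts differ by at least }d).$$
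The identities of Euler, Rogers–Ramanujan and Schur led Alder to conjecture that for all $d,n\ge1$,
$$q_d^{(1)}(n)\ge p(n\mid\text{parts}\equiv\pm1 \bmod (d+3)).\tag{1.1}$$
This was proved by Andrews [2], Yee [11], and Alfes, Jameson and Lemke Oliver [1]. To state the analogue for the second Rogers–Ramanujan identity, put
$$Q_{d,m}(n):=p(n\mid \text{parts}\equiv\pm2 \bmod m,\text{ each equal to }2\text{ or at least }d+5).$$
For $d\ge2$, the conjecture of Kang and Park [8] reads $q_d^{(2)}(n)\ge Q_{d,d+3}(n)$. Duncan, Khunger, Swisher and Tamura [5] proved it for $d\ge62$. Sturman and Swisher [10] proved all other cases except $d=3,4,5$.

Smaller moduli have been considered for $a=1$. For $n\ge d+4$, Armstrong, Ducasse, Meyer and Swisher [3] reach moduli of about $45d/46$, and Cho, Kang and Kim [4] reach about $3d/4$ when $d\ge4095$.

There is a natural limit. Let $\alpha\in(0,1)$ satisfy $\alpha^d+\alpha=1$, and set
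$$A_d:=\frac d2\log^2\alpha+\operatorname{Li}_2(\alpha^d),\qquad M_d:=\frac{\pi^2}{3A_d}\sim\frac{2\pi^2}{3}\,\frac{d}{\log^2d}.$$
Meinardus [9] showed that $\log q_d^{(a)}(n)\sim2\sqrt{A_dn}$. Kang and Kim [7] deduced, under a coprimality hypothesis, that Alder-type inequalities with modulus $m>M_d$ hold for sufficiently large $n$. We show that $M_d$ is the exact threshold for the inequality to hold for *all* $n$.

**Theorem 1.1.** *Let $d\ge1$ and $m\ge5$. Then $q_d^{(2)}(n)\ge Q_{d,m}(n)$ for all $n\ge1$ if and only if $m\ge M_d$.*

The hypothesis $m\ge5$ ensures that the classes $\pm2$ are distinct. The optimal modulus is less than $d+3$ once $d\ge6$. It is $27$ for $d=62$ and $173$ for $d=1000$. The theorem also includes the cases $d=3,4,5$ of the Kang–Park conjecture.

For $d\ge62$ we prove more.

**Theorem 1.2.** *Let $a\ge1$ and $d\ge62$. Let $r_1\not\equiv r_2\pmod m$, and if $a=1$ assume also that $r_1-r_2\not\equiv\pm1 \pmod m$. Then*
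$$q_d^{(a)}(n)\ge p(n\mid\text{each part equals }a,\text{ or is}\ge d+2a\text{ and}\equiv r_1\text{ or }r_2 \bmod m)$$
*for all $n\ge1$ if and only if $m\ge M_d$.*

Section 2 collects elementary facts, and Section 3 proves explicit bounds of the correct exponential order. Sections 4 and 5 prove that $m\ge M_d$ is sufficient in Theorems 1.1 and 1.2, respectively. Section 6 proves that it is necessary. Section 7 comments on the excluded parts.

## 2. Preliminaries

Let $p_k(y)$ count the partitions of $y$ into at most $k$ parts. It is nondecreasing in $y$ and vanishes for $y<0$. Removing a staircase gives
$$q_d^{(a)}(n)=\sum_{k\ge1}f_k,\qquad f_k:=p_k\Big(n-d\tbinom k2-ak\Big).\tag{2.1}$$
Write $y_+=\max(y,0)$. Counting compositions gives
$$p_k(y)\ge\frac{(y+1)_+^{k-1}}{k!\,(k-1)!}\qquad(k\ge2).\tag{2.2}$$

For a sequence $S=(s_i)$ of positive reals, let $R(S;n)$ count the sequences of integers $m_i\ge0$ with $\sum m_is_i\le n$. As in Andrews [2], if $s_i\ge t_i$ for all $i$, then $R(S;n)\le R(T;n)$. If $s_i\ge t_i+1$ for all $i$ with $s_i\le n$, where $n\geq 1$, then even $R(S;n)\le R(T;n-1)$.

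Define
$$L(y)=-\log(1-e^{-y}),\qquad \vartheta(y)=\frac1y\int_0^y\frac{v\,dv}{e^v-1},\qquad\Theta(y)=\int_0^yL(v)\,dv .$$
The function $\vartheta$ decreases, and $1-y/4\le\vartheta(y)\le1-y/4+y^2/36$. Also
$$\Theta(y)=y\big(L(y)+\vartheta(y)\big)=\frac{\pi^2}6-\operatorname{Li}_2(e^{-y})=y(1-\log y)+\frac{y^2}4-\frac{y^3}{72}+\frac{y^5}{14400}-\cdots,$$
where the series is valid for $y<2\pi$.

For real $\delta>0$, let $u$ solve $L(u)=\delta u$, so that $\alpha=e^{-u}$ when $\delta=d$. Put
$$w=\delta u,\qquad\theta=\vartheta(u),\qquad\Omega=w/2+\theta .$$
As $\delta$ increases, $u$ decreases and $w,\theta,\Omega$ increase. We have
$$A_\delta=u\Omega=\max_{y>0}\big(\Theta(y)-\delta y^2/2\big).\tag{2.3}$$
Hence $dA_\delta/d\delta=-u^2/2$, and
$$\frac{d\log M_\delta}{d\delta}=\frac{u}{2\Omega},\qquad \frac{dM_\delta}{d\delta}=\frac{\pi^2}{6\Omega^2}.\tag{2.4}$$
Thus $M_\delta$ is increasing and concave. We will use the following truncated values.

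| $\delta$ | 3 | 4 | 5 | 6 | 7 | 15 | 39 | 62 |
|---|---|---|---|---|---|---|---|---|
| $M_\delta$ | 5.8 | 6.5 | 7.1 | 7.7 | 8.3 | 12.04 | 20.3 | 26.75 |

For $\delta\ge62$ we have $u<0.05$, $w>3.03$, $\theta>0.98$ and $\Omega>2.5$.

Finally, put $c_k=k^ke^{-k}/k!$. By Stirling's formula, $e^{-1/(12k)}\le c_k\sqrt{2\pi k}\le1$.

## 3. Explicit bounds

The next proof uses the model of independent geometric multiplicities (see Fristedt [6]) and the standard size-bias identity for geometric variables.

**Lemma 3.1.** *Let $k\ge4$ and $N\ge5k^2/3$ be integers. For any $\delta>0$, put $z=Nu/(\theta k^2)$. Then*
$$p_k(N)\ge\frac{0.15}{N+k^2}\,e^{2\Omega k}z^{\theta k}.$$

*Proof.* Choose $t>0$ with $\sum_{j\le k}j/(e^{jt}-1)=N$. Then $t\le k/N$. Put $x=e^{-t}$ and $Z=\prod_{j\le k}(1-x^j)^{-1}$. Let $Y_1,\dots,Y_k$ be independent exponential variables of rate $t$, and put
$$G_j=\lfloor Y_j/j\rfloor,\qquad X=\sum_j jG_j.$$
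Then $\mathbb EX=N$ and $\mathbb P(X=i)=p_k(i)x^i/Z$.

If $G_j'$ is an independent copy of $G_j$, then $\mathbb E[G_j\phi(G_j)]=\mathbb EG_j\cdot\mathbb E\phi(G_j+G_j'+1)$ for bounded $\phi$. Therefore
$$\begin{aligned}\mathbb E(N-X)_+&=\sum_{j\le k}\frac{jx^j}{1-x^j}\,\mathbb P\big(X\le N<X+j(G_j'+1)\big)\\&=\frac{x^N}{Z}\sum_{j\le k}\frac{jx^j}{1-x^j}\sum_{l\ge0}\sum_{r=0}^{j-1}p_k(N-jl-r)\,x^{-r}.\end{aligned}$$
Bound $p_k(N-jl-r)$ by $p_k(N-jl)$, sum over $r$, and use the recurrence $Np_k(N)=\sum_{j\le k}j\sum_{l\ge1}p_k(N-jl)$. Since $x/(1-x)\le1/t$, this gives
$$t\,\mathbb E(N-X)_+\le\Big(N+\tbinom{k+1}2\Big)\mathbb P(X=N).$$

The gamma variable $\sum Y_j$ has mean absolute deviation $2kc_k/t$. It differs from $X$ by the sum of the independent variables $Y_j-jG_j$. These have variances $t^{-2}-j^2/(4\sinh^2(jt/2))\le j^2/12$. Hence
$$\mathbb E(N-X)_+=\tfrac12\mathbb E|X-N|\ge\frac{kc_k}t-\frac{(k+\frac12)^{3/2}}{12}.$$

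For $k\ge4$ we have $(k+\frac12)^{3/2}\le12\cdot0.255\,k^2c_k$, $\binom{k+1}2\le0.625k^2$ and $kc_k^2\ge0.1526$. With $s=k^2/N\le0.6$, it follows that
$$c_k\,\mathbb P(X=N)\ge\frac{0.1526\,(1-0.255s)}{N(1+0.625s)}\ge\frac{0.15}{N+k^2}.$$

Put $y=kt$. Since $L(v)+\log v$ increases, comparing its sum with its integral gives $\log Z\ge\log c_k+k\Theta(y)/y$. As a function of $\log y$, the quotient $\Theta(y)/y$ has derivative $-\vartheta(y)$, so it is convex. Its tangent at $y=u$ gives $\Theta(y)/y\ge w+\theta-\theta\log(y/u)$. Thus
$$Nt+\log(Z/c_k)\ge k\Big(w+\theta+\theta\Big(\frac{zy}u-\log\frac yu\Big)\Big)\ge k(2\Omega+\theta\log z).$$
The lemma follows from $p_k(N)=\mathbb P(X=N)Ze^{Nt}$. ∎

For $c\in\{0,2\}$, define
$$E_k(\delta,c)=\delta\tbinom k2+ck+\frac\theta u\Big(k^2-\frac{5k}2\Big),$$
which increases with $\delta$ for $k\ge 4$. Also define
$$h(\xi)=\log(\theta z+u)+\theta(\xi-k\log z),\qquad z=1+\xi/k .$$

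**Corollary 3.2.** *Suppose that $\delta\ge6$ and $k\ge6$, or that $\delta\ge62$ and $k\ge4$. Let $E_k(\delta,c)\le n<E_{k+1}(\delta,c)$, and suppose that $N=n-\delta\binom k2-ck$ is an integer. Then, with $t=u/k$,*
$$p_k(N)\ge\frac{0.15\,u}{k^2}\exp\Big(nt+\Omega k+\frac w2-cu-h(\xi)\Big)$$
*for some $\xi$ with*
$$-\frac52\le\xi<\frac w\theta-\frac12-\frac{3/2-cu/\theta}{k}.$$

*Proof.* Define $\xi$ by $N=\theta(k^2+\xi k)/u$. The bounds on $n$ are exactly the stated bounds on $\xi$, and they imply $N\ge5k^2/3$. Now substitute $N+k^2=k^2(\theta z+u)/u$ and $nt=\Omega k-w/2+cu+\theta\xi$ into Lemma 3.1. ∎

The function $h$ is convex in $\xi$ and increasing in the parameters $\theta$ and $u$. For fixed $\xi\ge0$ it is nonincreasing in $k$. The same holds for $\xi=-5/2$ when $\theta>0.8$. To see this, write
$$h=\log(\theta+u/z)+\theta\xi-(\theta k-1)\log z,$$
and note that the last term, with its sign, has positive coefficients as a series in $1/k$.

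**Lemma 3.3.** *Let $S$ consist of the two progressions $b_1+j\mu$ and $b_2+j\mu$ $(j\ge0)$, and let $nt\ge1$. Suppose that either $b_1,b_2\ge1.75\mu$ and $\mu t\le0.28$, or $b_1,b_2\ge2.3\mu$ and $\mu t\le0.33$. If*
$$\Lambda\ge\Lambda_0:=\frac1{\mu t}\sum_{r=1}^2\operatorname{Li}_2\big(e^{-(b_r-\mu/2)t}\big),$$
*then $R(S;n)\le(0.087+0.82/\Lambda)\,e^{nt+\Lambda}$.*

*Proof.* Let $\nu$ be the measure with mass $1/i$ at $is$ for each $s\in S$ and $i\ge1$. Exponentiating the logarithm of the generating function gives
$$R(S;n)=\sum_{j\ge0}\nu^{*j}[0,n]/j!.$$

Let $\nu_1$ be obtained by spreading each of these masses uniformly over $[i(s-\mu),is]$. Define $\nu_{1/2}$ in the same way using $[i(s-\mu/2),i(s+\mu/2)]$. Then $\nu_\kappa$ has the nondecreasing density
$$\sum_{r,i}(i^2\mu)^{-1}\mathbf 1_{y\ge i(b_r-\kappa\mu)}.$$
Thus $\nu[0,y]\le\nu_1[0,y]$, and the right side is convex in $y$. Convolution with a positive measure preserves convexity. Jensen's inequality, applied to one factor at a time, gives
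$$\nu^{*j}[0,n]\le(\nu_1*\nu_{1/2}^{*(j-1)})[0,n].$$

The right side is a positive combination of functions $(n-y)_+^j/j!$, and each is at most $c_je^{(n-y)t}t^{-j}$. The Laplace transform of $\nu_{1/2}$ at $t$ is $\Lambda_0$. Writing $\Lambda_1$ for that of $\nu_1$, we obtain
$$R(S;n)\le1+e^{nt}\Lambda_1\sum_{j\ge1}c_j\Lambda_0^{j-1}/j!.\tag{3.1}$$

Consider the ratio $\operatorname{Li}_2(e^{-(\beta-1)\sigma})/\operatorname{Li}_2(e^{-(\beta-1/2)\sigma})$. It decreases in $\beta$, by log-convexity. It increases in $\sigma$ while $(\beta-\frac12)\sigma\le\log2$. Indeed, the denominator decreases, and the difference between numerator and denominator increases because $vL(v)$ increases on $(0,\log2)$. At $(\beta,\sigma)=(1.75,0.28)$ and $(2.3,0.33)$ the ratio is $1.221\ldots$ and $1.231\ldots$. Hence $\Lambda_1\le1.24\Lambda$.

Next, $c_j\le(2\pi j)^{-1/2}\le0.07+0.66/(j+1)$. This follows from the AM–GM inequality for $j\ge7$, and by evaluation for $j\le6$. Since $1\le1.24\cdot0.73\,e^{nt}$, the right side of (3.1) is at most
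$$1.24\,e^{nt}\sum_{j\ge0}\Big(0.07+\frac{0.66}{j+1}\Big)\frac{\Lambda^j}{j!}\le\Big(0.087+\frac{0.82}\Lambda\Big)e^{nt+\Lambda}.\qquad∎$$

## 4. A proof of Theorem 1.1 for $m\ge M_d$

Let $S=(s_i)$ list, in increasing order, the integers $\ge d+5$ that are $\equiv\pm2\pmod m$. Deleting the parts equal to $2$ shows that $Q_{d,m}(n)\le R(S;n)$. Since $Q_{d,m}(1)=0$, it suffices to prove
$$q_d^{(2)}(n)\ge R(S;n)\qquad(n\ge2).\tag{4.1}$$

**Proposition 4.1.** *Inequality (4.1) holds if $m\ge d+4$, and also if $m=d+3\ge6$.*

*Proof.* Let $T_+=(d+3,d+5,2d+7,2d+9,\dots)$ list the numbers $j(d+4)\pm1$ for $j\geq 1$. Since $\binom k2+1\ge k$, (2.1) and (1.1) give
$$q_d^{(2)}(n)\ge q_{d+1}^{(1)}(n-1)\ge R(T_+;n-1).$$
If $m\ge d+4$, each $s_i$ exceeds the $i$th term of $T_+$, and (4.1) follows.

Now let $m=d+3\ge6$, so that $S=(m+2,2m-2,2m+2,3m-2,3m+2,\dots)$. The first four terms still exceed those of $T_+$. We may therefore assume that $n\ge3m+2=3d+11$.

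Following an idea of Cho, Kang and Kim [4], we group the parts $m-1$ in (1.1) into pairs. With $T=(m+1,2m-2,2m-1,2m+1,3m-1,3m+1,\dots)$, this gives
$$q_d^{(1)}(n)\ge R(T;n)+R(T;n-m+1).$$
Termwise comparison gives $R(S;n)\le R(T;n)$. It also shows that at most $R(T;n-m+1)$ of the partitions counted by $R(S;n)$ contain $s_1$.

In the remaining partitions, replace each $s_{i+1}$ by $t_i$. The differences $s_{i+1}-t_i$ are $m-3,\,4,\,m-1,\,m+1,\,m-1,\dots$. So the size drops by at least $m-1$, except for the empty partition, the partition $(s_2)$, and those consisting of $j\ge 1$ copies of $s_3$ with $4j\le m-2$. There are at most $d$ exceptions. Hence $R(S;n)\le2R(T;n-m+1)+d$, and
$$2q_d^{(1)}(n)\ge3R(S;n)-d.\tag{4.2}$$

Dropping the subscript $d$ and sorting by the smallest part, we have
$$q^{(1)}(n)=q^{(2)}(n)+q^{(d+1)}(n-1),\qquad q^{(2)}(n)=q^{(d+1)}(n)+\sum_{j=2}^dq^{(d+j)}(n-j),$$
$$q^{(d+1)}(n-1)=q^{(d+2)}(n-1)+q^{(2d+1)}(n-d-2).$$
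The $d-3$ terms with $j\ge4$ are positive. With $y=n-d\binom k2-(d+1)k$, the quantity $q^{(2)}(n)-2q^{(d+1)}(n-1)-(d-3)$ is therefore at least the sum over $k\ge 1$ of
$$[p_k(y)-p_k(y-1)]-[p_k(y-k-1)-p_k(y-k-2)]+[p_k(y-2k-3)-p_k(y-dk-d-2)].$$

The third bracket is nonnegative. The first two count partitions of $y$ and of $y-k-1$ into parts from $\{2,\dots,k\}$.

- For $k=1$, the first two brackets vanish.
- For $k=2$, we have $y\ge9$. The second bracket is at most $1$ and the third is at least $2$.
- For $k\ge3$, appending the parts $2$ and $k-1$ shows that the first bracket is at least the second.

So the sum is at least $1$, which gives $3q^{(2)}(n)\ge2q^{(1)}(n)+d-2$. By (4.2), $3q^{(2)}(n)\ge3R(S;n)-2$, and (4.1) follows by integrality. ∎

**Proposition 4.2.** *Inequality (4.1) holds if $6\le d\le61$ and $M_d\le m\le d+2$.*

*Proof.* Here $m\ge8$, and $S$ is contained in $\{jm\pm2:j\ge2\}$. Let $\ell(\delta)$ be the piecewise linear function through the points
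$$(6,7),\quad(14,11),\quad(38,19),\quad(62,25).$$
The inequality $M_{\delta+1}>\ell(\delta)+1$ holds at these four points, and so on $[6,62]$ by concavity. If $m-1<\ell(d)$, then $m-1=\ell(\delta)$ for an integer $\delta<d$, which gives the contradiction $M_d>m$. Hence $\ell:=\ell(d)\le m-1$.

**Case I: $n<55\ell$.** Put $N=\lfloor n/\ell\rfloor$. If $N\le2$, then $R(S;n)\le3$. The values $2$ and $3$ require $n\ge d+5$ and $n\ge d+9$, respectively, so $R(S;n)\le f_1+f_2$.

Let $N\ge3$. Since $jm-2\ge j\ell$ for $j\ge2$, we have $R(S;n)\le P(N)$, where
$$\sum_{N\ge0} P(N)x^N=\frac1{1-x}\prod_{j\ge2}\frac1{(1-x^j)^2}.$$
The values needed are as follows.

| $N$ | $P(N)$ |
|---|---|
| 3–9 | 5, 10, 16, 29, 45, 75, 115 |
| 10–19 | 181, 271, 413, 605, 895, 1291, 1866, 2648, 3760, 5260 |
| 20–29 | 7352, 10160, 14008, 19140, 26085, 35277, 47575, 63753, 85175, 113175 |
| 30–39 | 149938, 197686, 259891, 340225, 444135, 577593, 749131, 968281, 1248320, 1604340 |
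| 40–49 | 2056809, 2629357, 3353404, 4265530, 5413650, 6853970, 8659031, 10914489, 13729605, 17233825 |
| 50–54 | 21590756, 26994772, 33689352, 41964430, 52180520 |

By (2.2),
$$f_1+f_2+f_3\ge\tfrac12(N\ell-d-1)+\tfrac1{12}(N\ell-3d-5)_+^2.$$
For $N=3,\dots,9$, the minima of this piecewise quadratic function of $d\in[6,62]$ are at least $6,12,21,34,50,75,161$. This settles $N\le9$.

For $N\ge10$ we use $f_k\ge X_k^{k-1}/(k!(k-1)!)$. Here $X_k$ is the smaller of the values of $N\ell(d)-d\binom k2-2k+1$ at the two ends of the linear piece containing $d$. Direct evaluation shows that this single term is at least $P(N)$ for $N$ in the following ranges.

| piece | $k=3$ | $k=4$ | $k=5$ | $k=6$ | $k=7$ |
|---|---|---|---|---|---|
| $6\le d\le14$ | 10 | 12–18 | 20–28 | 30–40 | 42–53 |
| $14\le d\le38$ | 10–14 | 16–26 | 27–41 | 42–54 | |
| $38\le d\le62$ | 10–18 | 19–34 | 35–54 | | |

For example, in the first row with $N=40$ we have $X_6=179$ and $179^5/86400>2.1\cdot10^6$. For each of the six missing values of $N$, the terms for the two adjacent values of $k$ sum to at least $P(N)$. For $N=54$ in the first row, these values are $k=7,8$.

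**Case II: $n\ge55\ell$.** Take $\delta=d$, and let $k$ be the largest integer with $E_k(d,2)\le n$. The ratio $\theta/u$ is at most $6.72$, $14$, $20$ for $d\le14$, $38$, $61$, respectively. It follows that $k\ge7$ when $d\le14$, and that $k\ge6$ always.

Put $t=u/k$, $V=\Omega k$ and $s=M_dt=\pi^2/(3V)$. Then $V\ge11.84$, so $s<0.28$. Also $V\ge13$ when $d\ge27$.

We have $jm\pm2\ge M_d(j\pm\varepsilon)$ with $\varepsilon=2/m\le1/4$. Apply Lemma 3.3 with $\mu=M_d$ and $b_{1},b_2=(2\pm\varepsilon)\mu$. Since $\operatorname{Li}_2(e^{-y})$ is convex, we may take
$$\Lambda=\frac{\operatorname{Li}_2(e^{-5s/4})+\operatorname{Li}_2(e^{-7s/4})}s=V-\frac{\Theta(5s/4)+\Theta(7s/4)}s .$$
By Corollary 3.2, $f_k\ge R(S;n)$ provided that
$$0.15\,Ge^{-h(\xi)}\ge F(V),\tag{4.3}$$
where
$$G=\Omega^2ue^{w/2-2u},\qquad F(V)=V^2\Big(0.087+\frac{0.82}\Lambda\Big)e^{\Lambda-V}.$$

The function $F$ decreases, because $\Lambda$ increases with $V$ and
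$$\frac{d(V-\Lambda)}{d\log V}=\tfrac54\vartheta(5s/4)+\tfrac74\vartheta(7s/4)>2.$$
Evaluation gives $F(11.84)<0.087$ and $F(13)<0.075$.

The expansions $w=-\log u+u/2-u^2/24+\cdots$ and $2\Omega=2-\log u+u^2/72-\cdots$ give
$$G\ge(1-\tfrac12\log u)^2\sqrt u\,e^{-1.76u}.$$
The right side is log-concave in $\log u$, so on any interval it is smallest at an endpoint. To bound $h$, the remarks after Corollary 3.2 let us take the least $k$, the largest $u$ and $\theta$, and the two extreme values of $\xi\in[-\frac52,\frac w\theta-\frac12]$. This gives the following bounds.

| $d$ | $k\ge$ | $u\le$ | $\theta\le$ | $\xi\le$ | $h\le$ | $G\ge$ | $0.15Ge^{-h}>$ | $F<$ |
|---|---|---|---|---|---|---|---|---|
| 6–8 | 7 | 0.251 | 0.95 | 1.26 | 0.42 | 0.92 | 0.090 | 0.087 |
| 9–14 | 7 | 0.194 | 0.97 | 1.59 | 0.48 | 1.03 | 0.095 | 0.087 |
| 15–26 | 6 | 0.138 | 0.98 | 1.98 | 0.63 | 1.15 | 0.091 | 0.087 |
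| 27–61 | 6 | 0.091 | 0.99 | 2.57 | 0.84 | 1.24 | 0.080 | 0.075 |

Thus (4.3) holds in every row. ∎

*Proof of Theorem 1.1 for $m\ge M_d$.* The case $(d,m)=(2,5)$ follows from the second Rogers–Ramanujan identity. Proposition 4.1 covers all other $m\ge d+3$. If $M_d\le m\le d+2$ and $m\ge5$, the table in Section 2 forces $d\ge6$. Proposition 4.2 then covers $d\le61$. The range $d\ge62$ follows from Theorem 1.2 with $a=2$, which we prove next. ∎

## 5. A generalization to arbitrary $a$

*Proof of Theorem 1.2 for $m\ge M_d$.* Put $D=d+2a$ and $M=M_d>26.7$. Let $s_0<s_1<\cdots$ be the permitted parts other than $a$. Then
$$s_i\ge D+\lfloor i/2\rfloor M\ge D+(i-1)M/2.\tag{5.1}$$
Let $Q_j$ count the permitted partitions of $n$ with exactly $j$ parts other than $a$. We must show that $\sum Q_j\le\sum f_k$.

We first note that $Q_0+Q_1\le f_1+f_2$. This is clear for $n<D$. For $n\ge D$,
$$Q_0+Q_1\le3+2\lfloor(n-D)/M\rfloor,\qquad f_1+f_2=2+\lfloor(n-D)/2\rfloor,\tag{5.2}$$
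which settles $n\ge D+2$. For $n=D$ and $n=D+1$ we have $Q_0+Q_1\le2$; when $a=1$ this uses the hypothesis on $r_1-r_2$.

Next, $Q_j=0$ unless $v_j:=2(n-jD)/M\ge0$. In that case
$$Q_j\le\frac{(v_j+e_j)^j}{j!^2},\qquad e_j=\frac{j^2+5j+2}4.\tag{5.3}$$
Indeed, by (5.1) the indices of the $j$ parts sum to at most $Y=v_j+j$. So $Q_j$ is at most the number of nonnegative integer solutions of $m_1+2m_2+\dots+jm_j\le Y$. The sum over $m_1$ is bounded using the convex function $(Y+1)_+$. For each further variable we use
$$\sum_{l\ge0}\phi(Y-il)\le\frac1i\int_{-\infty}^{Y+i/2}\phi\qquad(\phi\text{ convex}).$$
This gives $(Y+1+\frac12(2+\dots+j))^j/j!^2$, which is (5.3).

**Case I: $n\le3aD/(2d)$.** If $j\ge2$ and $Q_j\ne0$, then $j\le3a/(2d)$. Hence
$$jD-d\tbinom{j+1}2-a(j+1)=(j-1)(a-dj/2)\ge j(j-1)d/6\ge2e_j .$$
By (2.2) and (5.3),
$$f_{j+1}\ge\frac{2^j(v_j+e_j)^j}{(j+1)!\,j!}\ge Q_j.$$
Summing over $j$ finishes this case.

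**Case II: $n<E_4(d+2a/3,0)$.** Here $u,w,\theta,\Omega$ refer to $\delta=d$. Since $w>3$ and $w$ increases with $\delta$, we have $n<6d+16a/3+6/u$. Thus
$$n-jD<(6-j)d+6/u<(8-j)d\qquad(j\ge3),\tag{5.4}$$
and $Q_j=0$ for $j\ge8$. We may assume that $n\ge2D$.

Put $\rho=2d/M=6w\Omega/\pi^2$, and let $\lambda\ge1$ be the ratio of $\rho$ to its value at $d=62$. By (2.4), $d\log\rho/d\log d=\theta/\Omega\le2/5$. Therefore
$$4.6\lambda\le\rho\le4.64\lambda,\qquad d\ge62\lambda^{5/2},\qquad M\ge26.7\lambda^{3/2}.$$
Put $y=(n-3a)/d\ge2$. Then $n-D\ge(y-1)d$, and $v_j\le\rho(y-j)$ for $j\ge2$.

Suppose first that $y<4$, so that $Q_j=0$ for $j\ge4$. If $v_3\le1$, then $Q_3\le12$. If $v_3>1$, then $v_3+421\le4.64\lambda+421\le3M^2/4$, and so
$$Q_3\le\frac{(v_3+6.5)^3}{36}\le\frac{v_3^2(v_3+421)}{36}\le\frac{M^2v_3^2}{48}\le f_3.$$
In both cases $Q_3\le f_3+12$. By (5.2) and (5.3),
$$f_1+f_2-Q_0-Q_1\ge\lambda^2\big(26(y-1)-1.5\big)\ge\lambda^2\Big(\frac{(4.64(y-2)+4)^2}4+12\Big)\ge Q_2+12.$$
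The middle inequality holds at $y=2$ and $y=4$, and hence between them by convexity. This settles $y<4$.

Now suppose that $y\ge4$. By (2.2), $f_3\ge320\lambda^5(y-3)^2$. By (5.3), $Q_2+\dots+Q_5\le\lambda^5U(y)$, where
$$U(y)=\sum_{2\le j\le\min(5,y)}\frac{(4.64(y-j)+e_j)^j}{j!^2}.$$
The numbers $Q_6$ and $Q_7$ vanish for $y<6$. In general,
$$\Big(\frac{12}{Mu}\Big)^2=\frac{216}{\pi^2}\,\rho\,\frac{\Omega}w\le9.2^2\lambda.$$
So (5.4) gives $v_6\le9.2\sqrt\lambda$ and $v_7\le9.2\sqrt\lambda-4.6\lambda\le4.6$. Hence $Q_6+Q_7\le950\lambda^5$.

The function $U$ increases, and
$$U(5)<285,\qquad U(6)<699,\qquad U(7)+950<2480,\qquad U(8)+950<3990.$$
The values of $320(y-3)^2$ at $y=4,5,6,7$ are $320$, $1280$, $2880$, $5120$. Thus $Q_2+\dots+Q_7\le f_3$ for $4\le y\le8$. For $y>8$, (5.4) shows that the bounds at $y=8$ remain valid for $j\ge3$. The bound for $Q_2$ grows more slowly in $y$ than the bound for $f_3$. This completes Case II.

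**Case III: all other $n$.** Put $d_k=d+2a/(k-1)$. Let $k\ge4$ be the largest integer with $E_k(d_k,0)\le n$. From now on $u,w,\theta,\Omega$ refer to $\delta=d_k$, and $t=u/k$. We have
$$\delta\tbinom k2=d\tbinom k2+ak,\qquad n<E_{k+1}(d_{k+1},0)\le E_{k+1}(\delta,0).$$
So Corollary 3.2, with $c=0$, bounds $f_k$ from below.

We first show that $x:=\delta/d\le9$. Otherwise $a>4(k-1)d$ and $D>\frac89(k-1)\delta$. Since Case I is excluded, this gives $n>5(k-1)^2\delta$. That contradicts $n<E_{k+1}(\delta,0)<(k+1)^2\delta$.

For $1\le x\le9$ we have $\log x\le\frac52(1-1/x)$. Using (2.4) and $D-\delta=(k-2)(\delta-d)$, we obtain
$$\log\frac{M_\delta}M\le\frac w5\log x\le\frac w2\Big(1-\frac1x\Big)\le(D-\delta)t.\tag{5.5}$$

By (5.1), we may bound $\sum Q_j$ using Lemma 3.3 with $\mu=M$ and $b_1=b_2=D$. The hypotheses hold because $D\ge d\ge2.3M$ and $Mt\le\pi^2/(3\Omega k)<0.33$. From (5.5) and the inequality $\operatorname{Li}_2(e^{-y-y'})\le e^{-y'}\operatorname{Li}_2(e^{-y})$ for $y,y'\ge0$, we get
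$$\Lambda_0\le\frac{2\operatorname{Li}_2(e^{-(\delta-M_\delta/2)t})}{M_\delta t}\le\Omega k-\frac6{\pi^2}\Omega k\,\Theta(\tau),\qquad\tau=\frac{w-0.66}k.$$
Taking $\Lambda=\max(4,\Lambda_0)$ gives $\sum Q_j\le0.292\,e^{nt+\Lambda}$.

Put $g(X)=X-2.9\log(1+X/3.9)$, so that $0<g'<1$ for $X\ge0$. For $\xi\ge0$ we have $\theta z+u\le1.04z$ and $\theta k\ge3.9$, and hence $h(\xi)\le0.04+g(\theta\xi)$. For $-5/2\le\xi\le0$ we have $h(\xi)<0.57$. In both cases
$$h(\xi)\le0.04+g(w-0.49-1.47/k).$$

Also $u\ge e^{-w}$. By Corollary 3.2, it now suffices to prove that $B_1\ge\Phi$ and $B_2\ge\Phi$ for $w\ge3.03$ and $k\ge4$, where
$$B_1=\Big(\frac w2+0.98\Big)k-4,\qquad B_2=\frac6{\pi^2}\Big(\frac w2+0.98\Big)k\,\Theta(\tau),$$
$$\Phi=\log(2.03k^2)+\frac w2+g\Big(w-0.49-\frac{1.47}k\Big).$$

We have $\partial_k\Phi\le2.4/k$. On the other hand $\partial_kB_1>2$ and, since $\tau\vartheta(\tau)$ increases with $\tau$,
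$$\partial_kB_2=\frac6{\pi^2}\Big(\frac w2+0.98\Big)\tau\vartheta(\tau)\ge1.5\cdot\frac{2.37}k\cdot0.85>\frac3k.$$
So we may take $k=4$. Then $\partial_w\Phi\le3/2$ and $\partial_wB_1=2$. Since $L(\tau)\ge\operatorname{Li}_2(e^{-\tau})$, we also have
$$\partial_wB_2\ge\frac{12}{\pi^2}\big(\Theta(\tau)+L(\tau)\big)\ge2.$$
So we may take $w=3.03$. At this point $\Phi<5.89$, while $B_1=5.98$ and $B_2>5.98$. ∎

## 6. Optimality of the modulus

*Proof of Theorems 1.1 and 1.2 for $m<M_d$.* We compare growth rates, as in [7]. Choose $0<\delta<d$ with $m<M_\delta$. Since $L$ decreases, (2.3) gives
$$\sum_{j\le k}L(jt)\le\frac{\Theta(kt)}t\le\frac{A_\delta}t+\frac{\delta k^2t}2.$$
By (2.1), it follows that $\sum_nq_d^{(a)}(n)e^{-nt}=O(t^{-1}e^{A_\delta/t})$ as $t\to0^+$.

In both theorems, the permitted parts $s$ fill two residue classes modulo $m$, up to finitely many exceptions. The logarithm of their generating function is therefore
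$$\sum_sL(st)\sim\frac{\pi^2}{3mt}.$$
Since $\pi^2/(3m)>A_\delta$, the inequality fails for infinitely many $n$. ∎

## 7. Discussion of the excluded parts

Some small parts must be excluded, because $q_d^{(a)}(n)\le1$ for $n<d+2a$. The bound $d+2a$ in Theorem 1.2 cannot be lowered in general. If $a$ divides $d-1$ and the part $d+2a-1$ is permitted, then the inequality fails at $n=d+2a-1$.

Theorem 1.1 keeps the bound $d+5$ of the Kang–Park conjecture. Several inequalities in [3], [4] and [10] exclude fewer small parts, for larger moduli and in some cases with exceptional values of $n$. They are therefore not special cases of ours. We have not determined whether Theorem 1.2 extends to $d<62$.
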